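\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}

\title{Volume of a simplex as a function of the volumes of its $k$-faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaifullin described the algebraic dependence of the volume $V$ of an $n$-simplex on the areas of its $2$-faces. We treat faces of an arbitrary dimension~$k$. First, for $n\ge k+3$, we show that $V^2$ has degree $k/\gcd(n,k)$ over the field generated by the squared volumes of the $k$-faces. Second, for $n$ large with respect to~$k$, we prove that $V$ is integral over the ring generated by the volumes of the $k$-faces exactly when $k$ is odd or $n$ is even, and that these volumes determine every simplex up to finitely many congruence classes. Third, we construct Euclidean simplices that flex with constant volumes of all faces of codimension~$2$. This answers questions of Mohar and Rivin and of Gaifullin.
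\end{abstract}

\maketitle

\section{Introduction}

Consider a simplex in~$\R^n$ whose vertices are indexed by $I=\{0,\ldots,n\}$. Let $\ell_{ij}$ be its edge lengths, $V$ its volume, and $A_F$ the volume of the face with vertex set $F\subset I$. By the Cayley--Menger formula, $W=V^2$ and $S_F=A_F^2$ are homogeneous polynomials of degrees $n$ and $|F|-1$ in the independent variables $s_{ij}=\ell_{ij}^2$. Let $K_k$ be the field generated over~$\Q$ by the $S_F$ for all $k$-faces~$F$, and let $\F$ be the algebraic closure of~$K_1$.

Mohar and Rivin~\cite{MR} proved that for $n\ge3$ the volumes of the $(n-2)$-faces are algebraically independent. It follows that $K_1$ is algebraic over~$K_k$ for $1\le k\le n-2$. Gaifullin~\cite{Gai} made a detailed study of the resulting algebraic function $V$ for $k=2$. The purpose of the present paper is to extend his main results to all~$k$.

We begin with the degree. For $k=2$ and $n\ge5$, the degree of~$W$ over~$K_k$ is $1$ for even~$n$ and $2$ for odd~$n$, see \cite[Theorem~1.1]{Gai}. For general~$k$, generic local rigidity with respect to $k$-volumes was studied in~\cite{CJT,LNPR}, and degrees for small simplices were computed in~\cite{ABH}.

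\begin{theorem}\label{th_degree}
Let $k\ge1$ and $n\ge k+3$. Then $K_1$ has degree~$k$ over~$K_k$, and every homogeneous polynomial in the $s_{ij}$ with rational coefficients and of degree divisible by~$k$ belongs to~$K_k$. The degree of\/~$W$ over~$K_k$ is $k/\gcd(n,k)$.
\end{theorem}

In particular, $s_{ij}^k\in K_k$, which gives the following.

\begin{cor}
If $n\ge k+3$, then a generic $n$-simplex is the only simplex, up to congruence, with its volumes of $k$-faces.
\end{cor}

Our main subject is the existence of monic relations. Let $R_k\subset\F$ be the $\Q$-algebra generated by the volumes $A_F$ of the $k$-faces. By \cite[Theorem~1.5]{Gai}, $V$ is integral over~$R_2$ precisely for even $n\ge6$. For $k\ge3$, that paper gives only a negative statement: $V$ is not integral over~$R_k$ if $n$ is odd, $k$ is even, and $6\le k<n$. We show that in high dimensions parity is the only obstruction.

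\begin{theorem}\label{th_R}
For every $k\ge1$ there is a number $n_0(k)$ with the following property. For $n\ge n_0(k)$, the element $V$ is integral over~$R_k$ if and only if $k$ is odd or $n$ is even.
\end{theorem}

The obstruction disappears over the $\Q$-algebra $\Lambda_k$ generated by the elements~$A_F^{\pm1}$. For the volume and $k=2$, this is \cite[Theorem~1.7]{Gai}.

\begin{theorem}\label{th_Lambda}
The number $n_0(k)$ can be chosen so that for all $n\ge n_0(k)$ the element $V$ and all the products $V\ell_{ij}$ are integral over~$\Lambda_k$.
\end{theorem}

A non-degenerate simplex has $V\ne0$ and $A_F\ne0$, so we obtain a finiteness statement with no assumption of genericity.

\begin{cor}\label{cor_finite}
For $n\ge n_0(k)$, there are only finitely many congruence classes of $n$-simplices with any prescribed volumes of $k$-faces.
\end{cor}

Mohar and Rivin \cite[Question~3]{MR} asked whether the same finiteness holds for $k=n-2$. Gaifullin asked whether, for $k\le n-2$, the volume is integral over the ring $\tR_k\supset\Lambda_k$ of fractions $a/b$, where $a,b\in R_k$ and $b$ vanishes at no non-degenerate Euclidean simplex. Theorem~\ref{th_Lambda} gives a positive answer to the latter question for $n\ge n_0(k)$. Zhang~\cite{Zha} found simplices in pseudo-Euclidean spaces that flex with constant volumes of the $(n-2)$-faces, and left the Euclidean problem open. Both questions turn out to have a negative answer in general.

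\begin{theorem}\label{th_flex}
Let $n=5$, or let $n=12j+2$ with $j\ge1$. There is a continuous family of non-degenerate simplices in the Euclidean space~$\R^n$ along which the volumes of all $(n-2)$-faces are constant and $V$ is not. In particular, $V$ is not integral over~$\tR_{n-2}$.
\end{theorem}

Our proof gives no explicit value of~$n_0(k)$. Some threshold is necessary: Proposition~\ref{prop_negative} shows that $n_0(k)\ge 2k-1$ for odd $k\ge3$. We do not compute the degree of $W$ over $K_{n-2}$, and we do not decide whether Euclidean $4$-simplices can flex.

As in~\cite{CSW,Gai}, integrality is proved by means of valuations. We do not classify the valuations that are bounded on~$R_k$. Instead, we prove that the $k$-faces control the edges when $k$ is odd, and the triangles when $k$ is even (Proposition~\ref{prop_main}). Gaifullin's classification for $k=2$ enters through Lemma~\ref{lem_triangles}.

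Theorem~\ref{th_degree} is proved in section~\ref{s_degree}. Section~\ref{s_linear} contains two algebraic tools. In section~\ref{s_negative} we prove Theorem~\ref{th_flex} and the negative part of Theorem~\ref{th_R}. Sections~\ref{s_val}--\ref{s_parity} are devoted to valuations, and section~\ref{s_final} completes the proofs of Theorems~\ref{th_R} and~\ref{th_Lambda}.

\section{Degrees of minimal polynomials}\label{s_degree}

The argument uses the fact that the simplex stays generically rigid after a vertex is deleted. In this respect it resembles Tanigawa's criterion for global rigidity of graphs~\cite{Tan}.

\begin{proof}[Proof of Theorem~\ref{th_degree}]
Let $\sigma\colon K_1\to\F$ be an embedding that fixes~$K_k$. The derivations $\partial_{ab}=\partial/\partial s_{ab}$ and $\mathcal{E}=\sum s_{ab}\partial_{ab}$ extend uniquely to~$\F$.

Let $\{a,b\}\ne\{i,j\}$. Since $n\ge k+3$, some $(k+2)$-face $T$ contains $\{i,j\}$ but not $\{a,b\}$. By the theorem of Mohar and Rivin applied to~$T$, the element $s_{ij}$ is algebraic over the field generated by the $S_F$ for the $k$-faces $F\subset T$. So is~$\sigma(s_{ij})$. As $\partial_{ab}$ vanishes on this field, $\partial_{ab}\sigma(s_{ij})=0$.

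Next, $\mathcal{E}\sigma-\sigma\mathcal{E}$ is a derivation from $K_1$ to~$\F$, where $K_1$ acts on $\F$ through~$\sigma$. It vanishes on~$K_k$, because $\mathcal{E}S_F=kS_F$. Hence it vanishes on~$K_1$, and $\mathcal{E}\sigma(s_{ij})=\sigma(s_{ij})$. Consequently $c_{ij}=\sigma(s_{ij})/s_{ij}$ is annihilated by all partial derivatives, that is, $c_{ij}$ is an algebraic number.

Thus each $S_F$ is invariant under the substitution $s_{ij}\mapsto c_{ij}s_{ij}$. The product of the $s_{ij}$ along a Hamiltonian path in~$F$ occurs in the Cayley--Menger determinant with coefficient~$\pm2$. So the product of the $c_{ij}$ along any path with $k$ edges equals~$1$. Changing the last vertex of a path, we get $c_{ij}=c_{il}$. Therefore all $c_{ij}$ are equal to a single number~$\zeta$ with $\zeta^k=1$.

Conversely, every such $\zeta$ defines an embedding over~$K_k$. So there are exactly $k$ embeddings, and the conjugates over $K_k$ of a homogeneous polynomial $f$ of degree~$e$ are the elements~$\zeta^ef$. All assertions follow.
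\end{proof}

\section{Two lemmas from linear algebra}\label{s_linear}

A \textit{configuration} over a field of characteristic zero is a finite set~$Z$ of vertices together with elements $s_{ij}=s_{ji}$, $i,j\in Z$, such that $s_{ii}=0$. A \textit{$j$-face} is a subset with $j+1$ elements. We abbreviate $Y\cup\{p\}$ to $Yp$, and write $A_T$ for the principal submatrix of~$A$ on a set~$T$.

The \textit{Gram matrix based at} $o\in Z$ has entries $G_{ij}=\frac12(s_{oi}+s_{oj}-s_{ij})$, $i,j\in Z$. These are the products of the vectors $e_i-e_o$ with respect to the form $-\frac12\sum s_{ij}x_iy_j$ on the space of vectors with zero sum. Every symmetric matrix with zero $o$th row is a Gram matrix, and a change of~$o$ adds to~$G$ a matrix of rank at most~$2$. Put
$$
\hG_F=\begin{pmatrix}0&\one^{\mathsf T}\\ \one&G_F\end{pmatrix},\qquad D_F=-\det\hG_F .
$$
Then $D_F$ does not depend on~$o$, it equals $\det G_{F\setminus o}$ if $o\in F$, and $D_\emptyset=0$. For a $j$-face of a simplex, $D_F=(j!)^2S_F$.

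Suppose that $D_B\ne0$, and take $o\in B$. Let $L$ be the symmetric $B\times B$ matrix with zero row sums such that $L_{B\setminus o}=(G_{B\setminus o})^{-1}$. For $i\notin B$, let $\beta_i=(\beta_i^a)_{a\in B}$ be the barycentric coordinates of the orthogonal projection of the vertex~$i$ to the affine span of~$B$, and let $H$ be the matrix of products of the normal components. Thus
\begin{equation}\label{eq_split}
\sum_{a\in B}\beta_i^a=1,\qquad G_{ai}=(G_B\beta_i)_a,\qquad G_{ij}=\beta_i^{\mathsf T}G_B\beta_j+H_{ij}
\end{equation}
for $a\in B$ and $i,j\notin B$. In particular, $G$ differs from $H$, extended by zeros, by a matrix of rank $|B|-1$. We call
$$
M=\begin{pmatrix}-L&\beta\\ \beta^{\mathsf T}&H\end{pmatrix}
$$
the \textit{pivot matrix} at~$B$. It does not depend on~$o$.

\begin{lem}\label{lem_pivot}
For all $T\subset Z$, we have $D_{B\triangle T}=(-1)^{|T\cap B|}D_B\det M_T$.
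\end{lem}

\begin{proof}
The matrix $L$ is the $B\times B$ block of~$\hG_B^{-1}$, the vector $\beta_i$ is the $B$-part of the product of $\hG_B^{-1}$ with the corresponding part of the $i$th column of $\hG_Z$, and $H$ is the Schur complement of~$\hG_B$ in~$\hG_Z$. Hence, after a change of sign of the rows in~$B$, the matrix $M$ is the $Z\times Z$ block of the principal pivot transform of~$\hG_Z$ at~$\hG_B$. The assertion is Tucker's formula for the principal minors of this transform, see~\cite{Tsa}.
\end{proof}

\begin{lem}\label{lem_diagonal}
For all $r$ and $e$ there is an $m$ with the following property. Among any points $z_1,\ldots,z_m$ of an $e$-dimensional affine space over a field, there is a point $z_i$ such that every polynomial $\Phi$ of degree at most~$e$ satisfying $\Phi(z_{i_1},\ldots,z_{i_r})=0$ for all $i_1<\cdots<i_r$ also satisfies $\Phi(z_i,\ldots,z_i)=0$.
\end{lem}

\begin{proof}
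Let $\hat z$ be the vector of all monomials of degree at most $e$ in the coordinates of~$z$, let $d$ be its length, and put $m=r^d$. Cut the sequence $\hat z_1,\ldots,\hat z_m$ into $r$ equal intervals. If one of them spans a smaller subspace than the whole sequence, pass to that interval and repeat. After fewer than $d$ such steps we obtain $r$ consecutive intervals with the same span. Take $i$ in one of them. Since $\Phi$ is a multilinear function of the $r$ vectors of monomials, it vanishes at $(z_i,\ldots,z_i)$.
\end{proof}

\section{Negative results}\label{s_negative}

Let $L$ be a symmetric $I\times I$ matrix of rank~$n$ with zero row sums, and let $\chi\ne0$ be the common value of its principal $n\times n$ minors. Inverting $L_{I\setminus o}$, we get a configuration on~$I$. By Lemma~\ref{lem_pivot} with $B=I$, it satisfies
\begin{equation}\label{eq_dual}
D_I=\chi^{-1},\qquad D_{I\setminus T}=\chi^{-1}\det L_T.
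\end{equation}

\begin{prop}\label{prop_negative}
The element $V$ is not integral over~$R_k$ in the following cases:
\begin{enumerate}
\item[(i)] $k$ is even, $n$ is odd, and $k<n$;
\item[(ii)] $k\ge3$ is odd and $n=2k-2$.
\end{enumerate}
\end{prop}

\begin{proof}
It is enough to find complex configurations with constant $D_F$ for all $k$-faces~$F$ and with unbounded~$D_I$.

(i) We use the construction given for $k=2$ in \cite[section~3]{Gai}. Split $I$ into halves $I_1$ and~$I_2$. Put $s_{ij}=0$ inside each half and $s_{ij}=t+b_{ij}$ between the halves, with generic constants~$b_{ij}$. The bilinear form depends on~$t$ only through the summand $t\phi^2$, where $\phi(x)=\sum_{i\in I_1}x_i$. A $k$-face has $k/2+1$ vertices in one half. Their differences span an isotropic subspace of dimension~$k/2$ in~$\ker\phi$. In a suitable basis, the form on this face therefore has a matrix $\left(\begin{smallmatrix}0&A\\ A^{\mathsf T}&*\end{smallmatrix}\right)$ with a square block $A$ independent of~$t$. So $D_F$ is constant. The coefficient of~$t$ in~$D_I$ is the determinant of the form on $\ker\phi$, which is non-zero for generic~$b_{ij}$.

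(ii) Consider the graph on~$I$ formed by two $k$-cycles with one common vertex. Put $1$ and $-1$ alternately on the edges of its Eulerian circuit, and let $L$ be the resulting adjacency matrix. Its row sums vanish. Deleting the common vertex leaves two paths with an even number of vertices each, so $\chi\ne0$. There are no odd cycles of length at most $n-k=k-2$, so all principal minors of this odd order vanish. By~\eqref{eq_dual}, $D_F=0$ for all $k$-faces, while $D_I\ne0$. Now multiply all $s_{ij}$ by~$t$.
\end{proof}

In the next proof, the passage to the matrix~$L$ and the use of entries linear in $t$ and~$t^{-1}$ follow Zhang~\cite{Zha}. The additional ingredient is a set of small entries $\pm u$, with $t^2-u^2$ constant, that cancel in the row sums. They make it possible to achieve positivity.

\begin{proof}[Proof of Theorem~\ref{th_flex}]
If $L$ is real and positive semidefinite, the configuration~\eqref{eq_dual} is a non-degenerate Euclidean simplex. After all $s_{ij}$ are multiplied by $\chi^{1/(n-2)}$, we have
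$$
D_{I\setminus\{i,j\}}=L_{ii}L_{jj}-L_{ij}^2,\qquad n!\,V=\chi^{1/(n-2)}.
$$
So we need a family of such matrices with constant principal $2\times2$ minors and non-constant~$\chi$.

Let $n=5$. Put $t=\sqrt{1/4+u^2}$ and $L=\left(\begin{smallmatrix}P&Q\\Q&P\end{smallmatrix}\right)$, where
$$
P=\begin{pmatrix}t+t^{-1}&-t&-t\\-t&t&-u\\-t&-u&t\end{pmatrix},\qquad
Q=\begin{pmatrix}t-t^{-1}&u&-u\\u&-u&u\\-u&u&u\end{pmatrix}.
$$
The row sums of $L$ vanish, and each principal $2\times2$ minor is one of the constants $4$, $1$, $5/4$, $1/4$. For $u=0$, the matrix $L$ is the Laplacian of a tree with positive weights. Hence it is positive semidefinite of rank~$5$ for small~$u$. The product of its non-zero eigenvalues is~$6\chi$. Computing this product from $P+Q$ and $P-Q$, we find
$$
\chi=\frac1{16}\left(\frac{1-16u^2}{t}-t-2u\right).
$$
The derivative of $\chi$ at $u=0$ is~$-1/8$.

Now let $n+1=3N$, where $N=4j+1$. Name the vertices $o_i,a_i,b_i$, with $i\in\mathbb{Z}/N$. For $i\ne l$, put $\varepsilon_{il}=1$ if the cyclic distance between $i$ and~$l$ is at most~$j$, and $\varepsilon_{il}=-1$ otherwise. Let $\Sigma$ be the symmetric matrix on the vertices $a_i,b_i$ with zero diagonal and
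$$
\Sigma_{a_ia_l}=\Sigma_{b_ib_l}=1\quad(l\ne i),\qquad \Sigma_{a_ib_{i+1}}=1,\qquad \Sigma_{a_ib_l}=-1\quad(l\ne i+1).
$$
Then $\Sigma\one=\one$. Put $t=\sqrt{t_0^2+u^2}$. Let the block of~$L$ on the vertices $a_i,b_i$ be $(t+t^{-1})\Id+(t-t^{-1})\Sigma$, and let
\begin{align*}
L_{o_io_i}&=4t,& L_{o_ia_i}=L_{o_ib_i}&=-2t,\\
L_{o_io_l}&=4\varepsilon_{il}u,& L_{o_ia_l}=L_{o_ib_l}&=2\varepsilon_{il}u\qquad(l\ne i).
\end{align*}
Again the row sums vanish and the principal $2\times2$ minors do not depend on~$u$.

For $u=0$, the Schur complement of the block on the vertices~$o_i$ is the quadratic form
$$
t_0\sum_i(x_{a_i}-x_{b_i})^2+(t_0^{-1}-t_0)\,x^{\mathsf T}(\Id-\Sigma)x.
$$
On the subspace $x_{a_i}=x_{b_i}=\xi_i$ we have $x^{\mathsf T}(\Id-\Sigma)x=2\sum(\xi_i-\xi_{i+1})^2$. Hence this form is positive definite modulo~$\one$ if $t_0<1$ is close to~$1$. For such~$t_0$ and small~$u$, the matrix $L$ is positive semidefinite of rank~$n$.

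If $\chi$ were constant near $u=0$, it would be constant on~$\R$ by analyticity. Then $L$ would be positive semidefinite for all~$u$, and letting $u\to\infty$ we would obtain that $\Id+\Sigma$ is positive semidefinite. However, its minor on $\{a_0,a_1,b_1\}$ equals~$-4$.
\end{proof}

\section{Valuations}\label{s_val}

A \textit{valued field} will mean an algebraically closed field $\K\supset\Q$ with a non-trivial valuation~$v$ that is trivial on~$\Q$. Valuations are written multiplicatively, so that $v(x+y)\le\max(v(x),v(y))$. The value group is divisible. The valuation is \textit{real} if this group lies in~$\R_{>0}$. We write $x=O(\gamma)$ if $v(x)\le\gamma$ and $x=o(\gamma)$ if $v(x)<\gamma$; for matrices this is understood entrywise. A \textit{unit} is an element of value~$1$. For $x=O(1)$, we denote by~$\bar x$ its image in the residue field, which is algebraically closed of characteristic zero.

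By row and column operations that are invertible over the valuation ring, any matrix~$A$ can be made diagonal. The values $\lambda_1(A)\ge\lambda_2(A)\ge\cdots$ of the diagonal entries, followed by zeros, are the \textit{singular values} of~$A$. The product of the first $j$ of them is the largest value of a $j\times j$ minor. Moreover, $\lambda_{j+1}(A)$ is the least $\gamma$ such that $A$ is the sum of a matrix of rank at most~$j$ and a matrix that is~$O(\gamma)$. In particular, singular values do not increase on passing to a submatrix, and $\lambda_{j+r}(A+A')\le\lambda_j(A)$ if $A'$ has rank at most~$r$.

For a configuration over~$\K$, we put
$$
\lambda_j=\lambda_j(G),\qquad \delta_j=\lambda_1\cdots\lambda_j,\qquad \mu_j=\max_{|F|=j+1}v(D_F).
$$
These values do not depend on the base vertex. Clearly $\mu_1=\lambda_1$ and $\mu_j\le\delta_j$. A $j$-face~$B$ is \textit{dominant} if $v(D_B)=\delta_j\ne0$.

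\begin{lem}\label{lem_dominant}
If $B$ is a dominant $j$-face, then $\beta=O(1)$, the non-zero singular values of~$G_B$ are $\lambda_1,\ldots,\lambda_j$, and the singular values of~$H$ are $\lambda_{j+1},\lambda_{j+2},\ldots$ If $\mu_k<\delta_k$, then there is a dominant $(k-1)$-face.
\end{lem}

\begin{proof}
Cramer's rule gives $\beta=O(1)$. So $G$ is congruent to $G_B\oplus H$ over the valuation ring. The $j$ non-zero singular values of~$G_B$ have product~$\delta_j$, hence they are the $j$ largest ones.

Suppose that $\lambda_{j+1}\ne0$. If some $H_{ii}$ has value~$\lambda_{j+1}$, then $B\cup\{i\}$ is dominant. Otherwise some $H_{il}$ has this value, and $B\cup\{i,l\}$ is dominant. Starting from a vertex, we can thus raise the dimension of a dominant face by $1$ or $2$ until it reaches $k-1$ or~$k$. The latter is excluded by $\mu_k<\delta_k$.
\end{proof}

By~\eqref{eq_split}, for every vertex~$i$ outside a dominant face~$B$ there is an $a\in B$ such that $\beta_i^a$ is a unit. We choose one such~$a$ and call it the \textit{colour} of~$i$.

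We shall need the following result, which is contained in \cite[Lemma~6.1]{Gai}. \textit{Let $n\ge 4$, and let $v$ be a valuation of\/~$\F$ such that $v\le1$ on~$R_2$ and $\alpha=\max v(\ell_{ij})>1$. Then one of the following holds.}
\begin{enumerate}
\item[(I)] \textit{There are $a_{ij}=-a_{ji}=\pm\ell_{ij}$ such that $a_{ij}+a_{jl}+a_{li}=O(\alpha^{-1})$ for all distinct $i,j,l$.}
\item[(II)] \textit{There are a partition $I=I_0\sqcup I_1\sqcup I_2\sqcup I_3$ and elements $a,b$ with $v(a)=v(a+b)=\alpha$ and $\alpha^{-1}<v(b)\le\alpha$ such that $\ell_{ij}=O(\alpha^{-1})$ inside each part. Up to sign and up to $O(\alpha^{-2}v(b)^{-1})$, the length $\ell_{ij}$ equals $b$ between $I_0,I_1$ and between $I_2,I_3$, equals $a$ between $I_0,I_2$ and between $I_1,I_3$, and equals $a+b$ for the other two pairs of parts.}
\end{enumerate}

\begin{lem}\label{lem_triangles}
Every configuration over a valued field satisfies $\lambda_2\lambda_4\le\mu_2$.
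\end{lem}

\begin{proof}
Otherwise we can rescale the $s_{ij}$ so that $\mu_2\le1<\lambda_2\lambda_4$. These inequalities survive if we add to the $s_{ij}$ new independent variables of sufficiently small value. So we may assume that $v$ is a valuation of~$\F$, and then $n\ge4$ and $\alpha>1$. In case~(I),
$$
G_{ij}-a_{oi}a_{oj}=\tfrac12(a_{oj}-a_{oi}-a_{ij})(a_{oj}-a_{oi}+a_{ij})=O(1),
$$
so $\lambda_4\le\lambda_2\le1$. In case~(II), up to $O(v(ab)^{-1})$ the elements $s_{ij}$ are those of a configuration of four points with repetitions, so $\lambda_4\le v(ab)^{-1}$. Up to $O(v(ab))$ they are those of a configuration of two points with repetitions, so $\lambda_2\le v(ab)$. Both cases contradict $\lambda_2\lambda_4>1$.
\end{proof}

From now on, $k_0=1$ if $k$ is odd and $k_0=2$ if $k$ is even. Lemma~\ref{lem_triangles} and the equality $\mu_1=\lambda_1$ give
\begin{equation}\label{eq_base}
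\lambda_4\ge1\quad\Longrightarrow\quad 1\le\lambda_2\le\mu_{k_0}.
\end{equation}

\begin{lem}\label{lem_colours}
Consider a configuration with $n+1\ge2k+1$ vertices and $\lambda_n\ne0$, and put $\kappa=\max(\mu_2,\lambda_2^2)$.
\begin{enumerate}
\item[(i)] If $n$ is even, then $\lambda_1\lambda_n\le\kappa$.
\item[(ii)] If $v(D_F)=1$ for all $k$-faces~$F$, then $\lambda_1\le\max(\kappa/\lambda_{2k},\,\kappa^2/\lambda_{2k}^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Pivot at a dominant edge $\{a,b\}$. We have $L=O(\lambda_1^{-1})$ and $H=O(\lambda_2)$. Lemma~\ref{lem_pivot} for $T=\{i\}$ and $T=\{c,i,j\}$ yields
\begin{equation}\label{eq_colours}
H_{ii}=O(\kappa/\lambda_1),\qquad \beta_i^c\beta_j^cH_{ij}=O(\kappa/\lambda_1),\qquad c=a,b.
\end{equation}
Hence $H_{ij}=O(\kappa/\lambda_1)$ whenever $i$ and $j$ have the same colour. If $n$ is even, then $H$ has odd order $n-1$ and becomes singular when these entries are replaced by zeros. So $\lambda_n=\lambda_{n-1}(H)\le\kappa/\lambda_1$.

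For (ii), put $\lambda=\lambda_{2k}=\lambda_{2k-1}(H)$ and assume that $\kappa/\lambda_1<\lambda$. At least $2k-1$ rows of~$H$ contain an entry of value at least~$\lambda$. Choose $k$ of these rows of the same colour, say~$a$. If $i$ is one of them and $v(H_{ij})\ge\lambda$, then $j$ has colour~$b$, and \eqref{eq_colours} gives $\beta_i^b=O(\kappa/(\lambda_1\lambda))$. The chosen vertices together with $a$ form a $k$-face whose Gram matrix has entries
$$
s_{ab}\beta_i^b\beta_{l}^b+H_{il}=O\bigl(\kappa^2/(\lambda_1\lambda^2)\bigr).
$$
Since $D_F$ is a unit for this face, $\lambda_1\le\kappa^2/\lambda^2$.
\end{proof}

\section{Model configurations}\label{s_model}

Let $k\ge3$ and $r=k+2$. The letter $\Gamma$ will denote either an identity matrix or the matrix with $\Gamma_{jl}=1$ for $j\le l$ and $\Gamma_{jl}=0$ for $j>l$.

Take a configuration on $Z_0\sqcup\{p\}$ or on $Z_0\sqcup\{p,q\}$, with Gram matrix based in~$Z_0$, and a unit~$h$. Replace $p$ by $r$ copies $p^1,\ldots,p^r$, repeating the corresponding row and column, and do the same with~$q$. In the first case, add $h$ to the entries $(p^j,p^j)$. In the second case, add $h\Gamma_{jl}$ to the entries $(p^j,q^l)$ and $(q^l,p^j)$. We call the resulting configuration a \textit{diagonal model} or a \textit{bipartite model}, respectively.

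\begin{lem}\label{lem_model}
In any model, $v(D_Y)\le\mu_k$ for all faces $Y\subset Z_0$ of dimensions $k-2,k-4,\ldots$
\end{lem}

\begin{proof}
Put $\gamma=\mu_k$. Throughout the proof $Y\subset Z_0$, and $D_{Yp}$, $D_{Yq}$, $D_{Ypq}$ refer to the initial configuration.

1. Consider a diagonal model. The face $Y\cup\{p^1,\ldots,p^j\}$ has determinant $h^j(D_Y+jh^{-1}D_{Yp})$. Hence for $|Y|\le k$ we have $D_Y+\sigma D_{Yp}=O(\gamma)$ with a unit~$\sigma$. Suppose that $Y$ is an inclusion-minimal set with $|Y|\le k$ and $v(D_Y)>\gamma$. Then $v(D_{Yp})=v(D_Y)$, whereas $D_{Y\setminus a}$ and $D_{(Y\setminus a)p}$ are $O(\gamma)$ for all $a\in Y$. For the pivot matrix at~$Y$ this means that $H_{pp}$ is a unit, $L_{aa}=o(1)$, and $L_{aa}H_{pp}+(\beta_p^a)^2=o(1)$. So all $\beta_p^a$ are~$o(1)$, contrary to~\eqref{eq_split}.

2. Consider a bipartite model. Let $-C_Y$ be the minor of $\hG_{Ypq}$ obtained by deleting row~$q$ and column~$p$. The face consisting of~$Y$ and the $j\ge1$ pairs $p^l,q^l$, $2\le l\le j+1$, has determinant
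$$
(-h^2)^j\bigl(D_Y+2\sigma C_Y-\sigma^2D_{Ypq}\bigr),\qquad \sigma=h^{-1}\one^{\mathsf T}\Gamma^{-1}\one\in\{jh^{-1},h^{-1}\}.
$$
To see this, take the Schur complement of~$\hG_Y$, which is a perturbation of rank at most~$2$ of $h\left(\begin{smallmatrix}0&\Gamma\\ \Gamma^{\mathsf T}&0\end{smallmatrix}\right)$. The formula is a polynomial identity in the entries of an arbitrary symmetric matrix in place of~$\hG_{Ypq}$, so it also holds when $\hG_Y$ is singular.

Relative to this face, and to each other, $p^{j+2}$ and $q^1$ behave exactly as $p$ and~$q$. If one or both of them are added, subtraction of rows and columns shows that the determinant becomes $(-h^2)^j$ times $D_{Yp}$, $D_{Yq}$, or $D_{Ypq}$. Here $j=0$ is allowed. Consequently,
\begin{align}
D_{Yp},\ D_{Yq}&=O(\gamma)&&\text{if }|Y|=k,\,k-2,\ldots,\label{eq_m1}\\
D_{Ypq},\ D_Y+2\sigma C_Y&=O(\gamma)&&\text{if }|Y|=k-1,\,k-3,\ldots,\label{eq_m2}
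\end{align}
where $\sigma$ is a unit depending on~$|Y|$.

Suppose that $Y$ is an inclusion-minimal counterexample to the lemma. Introduce variables $z_a$, $a\in Y$, put $z^A=\prod_{a\in A}z_a$, and define
$$
f=D_Y^{-1}\sum_{A\subset Y}D_{Y\setminus A}\,z^A.
$$
Define $f^p$, $f^q$, $f^{pq}$, and~$g$ by the same formula with $D_{Y\setminus A}$ replaced by $D_{(Y\setminus A)p}$, $D_{(Y\setminus A)q}$, $D_{(Y\setminus A)pq}$, and~$C_{Y\setminus A}$. Up to the factor $-D_Y^{-1}$, these are minors of the matrix obtained from $\hG_{Ypq}$ by adding $z_a$ to the diagonal entry~$(a,a)$ for all $a\in Y$. The Desnanot--Jacobi identity gives
\begin{equation}\label{eq_DJ}
g^2=f^pf^q-ff^{pq};
\end{equation}
compare its use for principal minors in~\cite{AV}.

Choose $\rho>1$ with $\rho^k\gamma<v(D_Y)$. Let $\|\cdot\|$ be the Gauss valuation on polynomials with $\|z_a\|=\rho$. We denote the parts of even and odd total degree by the subscripts $0$ and~$1$. By \eqref{eq_m1}, \eqref{eq_m2}, and the minimality of~$Y$,
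\begin{equation}\label{eq_parts}
\|f_0\|=\|g_0\|=1,\qquad \|f_1^p\|,\ \|f_1^q\|,\ \|f_0^{pq}\|<1.
\end{equation}

We claim that
\begin{equation}\label{eq_growth}
\|f^p\|,\ \|f^q\|\ge\rho\|f\|>1.
\end{equation}
Indeed, let $\|f\|$ be attained at the monomial~$z^A$, and pivot at $B=Y\setminus A$. Then $v(L_{aa})\le\rho^{-1}$ for all $a\in B$. If $v(H_{pp})\ge\rho$, the term of~$f^p$ with~$z^A$ gives the claim. Otherwise take $a\in B$ with $v(\beta_p^a)\ge1$. Then $v(L_{aa}H_{pp}+(\beta_p^a)^2)\ge1$, and the term with $z^Az_a$ gives the claim. The same argument applies to~$q$.

The odd part of~\eqref{eq_DJ} reads
$$
f_0f_1^{pq}=f_0^pf_1^q+f_1^pf_0^q-2g_0g_1-f_1f_0^{pq}.
$$
Together with \eqref{eq_parts} and~\eqref{eq_growth}, it shows that $\|f^{pq}\|\le\max(\|f^p\|,\|f^q\|,\|g\|)$. Assume that $\|ff^{pq}\|\ge\|f^pf^q\|$. By~\eqref{eq_growth}, $\|f^{pq}\|$ then exceeds $\|f^p\|$, $\|f^q\|$, and~$\|f\|$. So $\|g\|\ge\|f^{pq}\|$ and $\|g^2\|>\|ff^{pq}\|\ge\|f^pf^q\|$, contradicting~\eqref{eq_DJ}. Therefore
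$$
\|g^2-f^pf^q\|<\|f^pf^q\|,
$$
and in particular $\|g\|>1$.

Call the lexicographically largest monomial at which the Gauss valuation is attained the leading monomial. Leading monomials are multiplicative, and those of $g^2$ and $f^pf^q$ coincide. The leading monomials of $g$, $f^p$, $f^q$ are square-free, so all three are equal. But by~\eqref{eq_parts} the leading monomial of~$g$ has odd degree, and that of~$f^p$ has even degree. This contradiction proves the lemma.
\end{proof}

\section{Special configurations}\label{s_special}

A \textit{pattern of size~$m$} is a symmetric matrix~$E$ on a set~$X$ of one of the following two kinds, where the $y_u$, $u\in X$, are units:
\begin{itemize}
\item \textit{diagonal}: $X=\{p_1,\ldots,p_m\}$ and $E=\operatorname{diag}(y_{p_i}^2)$;
\item \textit{bipartite}: $X=\{p_1,\ldots,p_m\}\sqcup\{q_1,\ldots,q_m\}$, $E_{p_iq_j}=y_{p_i}y_{q_j}\Gamma_{ij}$, and $E_{p_ip_j}=E_{q_iq_j}=0$.
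\end{itemize}
The sets $\{p_i\}$, respectively $\{p_i,q_i\}$, are the \textit{cells}. The restriction of~$E$ to any union of cells is a pattern, and its determinant is a unit. A configuration on $Z\supset X$ is \textit{special of size~$m$} if its Gram matrix based at some vertex outside~$X$ is the sum of a pattern of size $m$ extended by zeros, a matrix of rank at most $k-1$, and a matrix that is~$o(1)$.

\begin{prop}\label{prop_special}
Let $k\ge3$. If $m$ is large enough in terms of~$k$, then no special configuration of size~$m$ satisfies both $\mu_k\le1$ and $\mu_k<\mu_{k-2}$.
\end{prop}

For the rest of this section we assume that such a configuration is given. From it we shall construct a model violating Lemma~\ref{lem_model}. The word ``many'' refers to a number that tends to infinity with~$m$.

We have $\lambda_k\le1$. On the other hand, any subconfiguration containing many cells has many singular values at least~$1$. Hence $\lambda_k=1$ and $\mu_k<\delta_{k-2}\le\delta_k$. By Lemma~\ref{lem_dominant}, there is a dominant $(k-1)$-face~$B$, and its pivot matrix satisfies $M=O(1)$. The vertices of~$B$ will be called \textit{inner}, and the others \textit{outer}.

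Choose a union $X'$ of many cells disjoint from~$B$ such that all $p_i\in X'$ have the same colour, and all $q_i\in X'$ have the same colour. Moving the base vertex into~$B$ and using~\eqref{eq_split}, we see that $\bar H-\bar E$ has rank at most~$2k$ on~$X'$. So there are vectors $\xi_u$ of length $2k$ over the residue field such that
\begin{equation}\label{eq_residue}
\bar H_{uw}=\xi_u^{\mathsf T}\xi_w+\bar E_{uw},\qquad u,w\in X'.
\end{equation}

The \textit{weight} of a walk $u_0,\ldots,u_l$ in~$Z$ is $v(M_{u_0u_1}\cdots M_{u_{l-1}u_l})\le1$. A walk is \textit{odd} or \textit{even} according to the parity of~$l$. Loops count as odd cycles. Every odd closed walk contains an odd cycle of at least the same weight.

\begin{lem}\label{lem_classes}
There is a set $Z'$ with $B\cup X'\subset Z'\subset Z$ such that
\begin{enumerate}
\item[(a)] $Z'$ contains a face $F$ of one of the dimensions $k-2,k-4,\ldots$ with $v(D_F)>\mu_k$;
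\item[(b)] the outer vertices of~$Z'$ fall into at most two classes so that any two vertices of a class are joined by an even walk of weight~$1$ whose intermediate vertices are inner.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\lambda_2>1$, and take $Z'=B\cup X'$. Then (b) follows from the choice of~$X'$. Since $B$ is dominant and $k-1\ge2$, the subconfiguration~$Z'$ still has $\lambda_2>1$. It also has $\lambda_4\ge1$. By~\eqref{eq_base}, it contains a $k_0$-face with $v(D_F)>1\ge\mu_k$.

Suppose that $\lambda_2=1$, and take $Z'=Z$. Then (a) holds by assumption. The $k\times k$ matrix~$\bar L$ has rank at least $k-2$, because $\lambda_2=\cdots=\lambda_{k-1}=1$. Call two inner vertices equivalent if they are joined by an even walk of weight~$1$ in~$B$. The non-zero entries of any row of~$\bar L$ lie in a single equivalence class, and their sum is zero. So the indicator vector of each class is in $\ker\bar L$, and there are at most two classes. Classifying outer vertices by the classes of their colours, we obtain~(b).
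\end{proof}

From now on we work inside~$Z'$. Define the \textit{level} of $T\subset Z'$ as $|T\setminus B|-|T\cap B|$. By Lemma~\ref{lem_pivot}, the minors $\det M_T$ of levels $1,-1,-3,\ldots$ correspond to faces of dimensions $k,k-2,k-4,\ldots$ Let $\tau\le1$ be the largest of their values. By~(a),
\begin{equation}\label{eq_gap}
\det M_T=o(\tau)\quad\text{for all $T$ of level $1$},
\end{equation}
and $v(D_{Y})=\tau\,v(D_B)$ for some face $Y$ of one of the dimensions $k-2,k-4,\ldots$

\begin{lem}\label{lem_odd}
Every odd closed walk in~$Z'$ has weight at most~$\tau$.
\end{lem}

\begin{proof}
Let $\tau^*$ be the largest weight of an odd cycle; we may assume that $\tau^*\ne0$. Among the odd cycles of weight~$\tau^*$ take those with the fewest outer vertices, and among these take a shortest one. Denote it by~$C$ and its vertex set by~$T$. Odd cycles on proper subsets of~$T$ have weight less than~$\tau^*$.

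First we show that $v(\det M_T)=\tau^*$. Every permutation of~$T$ has an odd cycle, so only Hamiltonian cycles can contribute terms of value~$\tau^*$. Let $C'\ne C$ be an unoriented Hamiltonian cycle on~$T$. An edge of $C'\setminus C$ and an arc of~$C$ form a shorter odd cycle. Removing it from the multigraph $C+C'$ leaves a multigraph with even degrees and an odd number of edges, which contains another odd cycle. So the product of the weights of $C$ and~$C'$ is less than~$(\tau^*)^2$, and $C'$ has weight less than~$\tau^*$. The one or two orientations of~$C$ give equal terms, and the claim follows.

It remains to show that $T$ has level at most~$1$. Two outer vertices of~$C$ of the same class divide $C$ into an even and an odd arc. All intermediate vertices of the even arc are inner: otherwise we could replace this arc by a walk as in~(b) and obtain an odd cycle of weight~$\tau^*$ with fewer outer vertices. Three vertices of the same class would divide~$C$ into three arcs, one of them odd, and the complementary even arc would contain the third vertex. So each class has at most two vertices on~$C$. Each class with two vertices provides an inner vertex on its even arc, and different classes provide different inner vertices. Hence the level is at most~$2$. It is odd, so it is at most~$1$.
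\end{proof}

This lemma allows us to express~\eqref{eq_gap} by polynomial equations over the residue field. Let $\omega(u,w)$ be the maximum of~$\tau$ and the weights of all odd walks from $u$ to~$w$. Then $v(M_{uw})\le\omega(u,w)\le1$. By Lemma~\ref{lem_odd}, the product of the values $\omega$ along any odd cycle is at most~$\tau$. Since any two vertices $p_i\in X'$ are joined by a walk of length~$2$ and weight~$1$, the function $\omega$ does not distinguish between them in either argument. The same holds for the vertices~$q_i$.

For every value $\omega$ fix an element $c_\omega\in\K$ with $v(c_\omega)=\omega$, taking $c_1=1$. If $M'$ is any symmetric matrix with $v(M'_{uw})\le\omega(u,w)$, we call the residue of $M'_{uw}/c_{\omega(u,w)}$ the \textit{symbol} of this entry. For odd~$|T|$, the element $\det M'_T/c_\tau$ is~$O(1)$, and its residue is a polynomial of degree at most~$|T|$ in the symbols. The coefficients of this polynomial depend only on the restriction of~$\omega$ to $T\times T$.

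\begin{lem}\label{lem_symbols}
For $u,w\in X'$, the symbol of~$H_{uw}$ is~$\bar H_{uw}$. On $X'$ we have $\omega(p_i,p_j)=1$ if the pattern is diagonal, and $\omega(p_i,q_j)=1$ if it is bipartite.
\end{lem}

\begin{proof}
This is clear if $\tau=1$. Let $\tau<1$, and let $a$ be the colour of the~$p_i$. Closing up odd walks through~$a$, we get $\omega(p_i,p_j)=\tau$. By~\eqref{eq_gap}, $H_{p_ip_i}=o(\tau)$, and for $i\ne j$
$$
o(\tau)=\det M_{\{a,p_i,p_j\}}=2\beta_{p_i}^a\beta_{p_j}^aH_{p_ip_j}+o(\tau).
$$
So $H_{p_ip_j}=o(\tau)$, and both the symbol and the residue of this entry vanish. The same holds for~$H_{q_iq_j}$. By~\eqref{eq_residue}, the restriction of $\bar H$ to~$X'$ is non-zero. Hence the pattern is bipartite and some $H_{p_iq_j}$ is a unit, so $\omega(p_i,q_j)=1$ for all $i$ and~$j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_special}]
Put $Z_0=B\cup Y$, so that $|Z_0|<2k$, and delete from~$X'$ the cells meeting~$Y$. To each of the many remaining cells assign a point~$z_i$ whose coordinates are $\xi_u$, $\bar y_u$, and the symbols of $M_{wu}$, for $u$ in the cell and $w\in Z_0$.

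Take $r$ cells with numbers $i_1<\cdots<i_r$. By~\eqref{eq_residue} and Lemma~\ref{lem_symbols}, the symbols of~$M$ on the union of~$Z_0$ and these cells are polynomials of degree at most~$2$ in $z_{i_1},\ldots,z_{i_r}$. Neither these polynomials nor the values of~$\omega$ depend on the choice of the cells. So the conditions~\eqref{eq_gap} for the subsets of this union form a fixed system of equations $\Phi(z_{i_1},\ldots,z_{i_r})=0$, whose degrees and number of variables are bounded in terms of~$k$. By Lemma~\ref{lem_diagonal}, for some~$i$ the point $(z_i,\ldots,z_i)$ satisfies this system too.

Restrict $M$ to the union of~$Z_0$ and the $i$th cell, and replace the vertices of this cell by $r$ copies $p^j$ (and $q^j$). In the diagonal case, put $h=y_{p_i}^2$ and subtract~$h$ from the entries $(p^j,p^l)$ with $j\ne l$. In the bipartite case, put $h=y_{p_i}y_{q_i}$ and add $h(\Gamma_{jl}-1)$ to the entries $(p^j,q^l)$ and $(q^l,p^j)$. Denote the result by~$M'$. By Lemma~\ref{lem_symbols}, its entries are bounded by the corresponding values of~$\omega$, and their symbols are those prescribed by the point $(z_i,\ldots,z_i)$. Hence $M'$ satisfies~\eqref{eq_gap}.

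Formulas~\eqref{eq_split} show that $M'$ is the pivot matrix at~$B$ of a model in which the configuration on~$Z_0$ is unchanged. In this model all $k$-faces have $v(D_F)<\tau\,v(D_B)=v(D_Y)$. This contradicts Lemma~\ref{lem_model}.
\end{proof}

\section{Faces whose dimensions have the same parity}\label{s_parity}

\begin{prop}\label{prop_main}
For every $k\ge1$ there are integers $N\ge4$ and $c\ge1$ such that every configuration over a field with a real valuation that has $\lambda_N\ge1$ satisfies $\mu_{k_0}\le\mu_k^c$.
\end{prop}

\begin{proof}
This is trivial for $k\le2$. Let $k\ge3$, and let $N'$, $c'$ be the constants for $k-2$. Fix $m>k$ as in Proposition~\ref{prop_special}, and suppose that the assertion fails for~$k$. Then for every integer $\nu>2c'$ there is a configuration over a field~$\K_\nu$ with $\mu_k^\nu<\mu_{k_0}$ and $\lambda_{N_\nu}\ge1$, where $N_\nu\ge N'$ may be taken as large as we wish. We shall obtain a special configuration as a limit.

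1. Fix~$\nu$. By~\eqref{eq_base} and the induction hypothesis, $1\le\lambda_2\le\mu_{k_0}\le\mu_{k-2}^{c'}$. Choose a real number $\gamma$ with $\mu_k<\gamma<\mu_{k-2}^{c'/\nu}$, and put $d=\mu_{k-2}/\gamma$. Then $d^2>\mu_{k-2}\ge1$, so
\begin{equation}\label{eq_d}
\mu_k\le\mu_{k-2}/d,\qquad \mu_k\le d^{2c'/\nu},\qquad \lambda_2\le d^{2c'}.
\end{equation}
Pivot at a $(k-2)$-face~$J$ with $v(D_J)=\mu_{k-2}$. All principal $2\times2$ minors of~$H$ are $O(d^{-1})$. Hence, with $x_p=\sqrt{H_{pp}}$,
$$
H=H^0+O(d^{-1/2}),\qquad H^0_{pq}=\varepsilon_{pq}x_px_q,
$$
where $\varepsilon_{pq}=\varepsilon_{qp}=\pm1$ and $\varepsilon_{pp}=1$. Since $G$ and $H$ differ by a matrix of rank $k-2$,
\begin{equation}\label{eq_H0}
\lambda_k(H^0)\le d^{2c'},\qquad \lambda_{N_\nu-k}(H^0)\ge1.
\end{equation}

2. We extract a regular pattern of signs; this step is a valued variant of the theorem on unavoidable submatrices in~\cite{DOOV}. Order the vertices outside~$J$ so that $v(x_q)$ does not increase. The \textit{word} of a vertex~$p$ is the sequence of the signs $\varepsilon_{pq}$ over the initial segment of those~$q$ for which $v(x_px_q)\ge1$.

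Consider the words that are not proper prefixes of other words. If there are $w$ of them, then by changing entries that are $o(1)$ we can make every row of~$H^0$ proportional to one of $w$ fixed rows. So $\lambda_{w+1}(H^0)<1$, and $w\ge N_\nu-k$ by~\eqref{eq_H0}. The binary tree of prefixes has $w$ leaves, hence it has a branch with at least $\log_2w$ branching points. This gives an arbitrarily long sequence of positions $q_1<q_2<\cdots$, vertices~$p_i$, and signs~$\alpha_i$ such that
$$
v(x_{p_i}x_{q_i})\ge1,\qquad \varepsilon_{p_iq_i}=-\alpha_i,\qquad \varepsilon_{p_iq_j}=\alpha_j\quad(j<i).
$$
The $p_i$ are pairwise distinct. By Ramsey's theorem and compactness, if $N_\nu$ is large enough we can pass to a subsequence of length~$m^2$ with the following properties:
\begin{itemize}
\item $\alpha_i=\alpha$ is constant, and each of $\varepsilon_{p_ip_j}$, $\varepsilon_{q_iq_j}$, $\varepsilon_{p_iq_j}$ is the same for all $i<j$;
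\item either $p_i=q_i$ for all~$i$, or all $2m^2$ vertices are distinct;
\item the triples $\bigl(\log_dv(x_{p_i}x_{q_i}),\log_dv(x_{p_i}),\log_dv(x_{q_i})\bigr)$ are within $1/\nu$ of one another in a fixed metric on the compact space $[-\infty,\infty]^3$.
\end{itemize}

We now have
$$
\Theta_{ij}:=H^0_{p_iq_j}-\alpha x_{p_i}x_{q_j}=-2\alpha x_{p_i}x_{q_j}\Gamma_{ij}.
$$
The matrix $\Theta$ is triangular, and the largest value in each row is on the diagonal. So its singular values are the $v(x_{p_i}x_{q_i})$. By~\eqref{eq_H0}, $\lambda_{k+1}(\Theta)\le d^{2c'}$, so $v(x_{p_i}x_{q_i})\le d^{2c'}$ for some~$i$. Similarly, if $\varepsilon_{p_ip_j}=-1$ for $i\ne j$, then the matrix $(H^0_{p_ip_j}+x_{p_i}x_{p_j})$ equals $\operatorname{diag}(2x_{p_i}^2)$, and $v(x_{p_i}^2)\le d^{2c'}$ for some~$i$. The same holds for the~$q_i$.

3. Let $\K$ be the ultraproduct of the fields~$\K_\nu$ over a non-principal ultrafilter. For $x=(x_\nu)\in\K$, let $\ord x\in[-\infty,\infty]$ be the limit of $\log v(x_\nu)/\log d$ along the ultrafilter, where $d=d(\nu)$. The elements with $\ord x\le0$ form a valuation ring, whose units are the elements of order~$0$. This makes $\K$ a valued field; the valuation is non-trivial because the value groups of the $\K_\nu$ are dense in~$\R_{>0}$.

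The subconfigurations on $J\cup\{p_i,q_i\}_{i\le m^2}$ have bounded size and define a configuration over~$\K$. By~\eqref{eq_d}, it satisfies $\mu_k\le1$ and $\mu_k<v(D_J)$, and we have $H=H^0+o(1)$. The orders of $x_{p_i}x_{q_i}$, of~$x_{p_i}$, and of~$x_{q_i}$ do not depend on~$i$. The first of them is finite and non-negative, so the values $v(x_{p_i}x_{q_i})$ are all equal and are at least~$1$.

Suppose that $\varepsilon_{p_ip_j}=-1$ for $i\ne j$ and $\ord x_{p_i}\ge0$. This includes the case $p_i=q_i$, in which $\alpha=-1$. By step~2, this order is finite, so the values $v(x_{p_i})$ are equal. Put $X=\{p_1,\ldots,p_m\}$ and $h=x_{p_1}^2$. Then $H_X/h$ is the sum of a diagonal pattern, a matrix of rank~$1$, and~$o(1)$. We proceed in the same way if the $q_i$ have these two properties.

In the remaining case, $H_{p_ip_j}=x_{p_i}x_{p_j}+o(1)$ and $H_{q_iq_j}=x_{q_i}x_{q_j}+o(1)$. Choose $m$ indices for which the values $v(x_{q_j})$ are either all equal or strictly decreasing. Let $X$ consist of the corresponding $p_i$ and~$q_i$, and put $h=x_{p_1}x_{q_1}$. If the values are equal, then $\Theta_{ij}/h=y_{p_i}y_{q_j}\Gamma_{ij}$ with units~$y_u$. If they decrease, then $\Theta/h$ is a diagonal matrix of units up to~$o(1)$. Either way, $H_X/h$ is the sum of a bipartite pattern, $o(1)$, and the matrix $h^{-1}\tilde x\tilde x^{\mathsf T}$ of rank~$1$, where $\tilde x_{p_i}=x_{p_i}$ and $\tilde x_{q_i}=\alpha x_{q_i}$.

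In all cases, restrict the configuration to $J\cup X$ and divide all $s_{ij}$ by~$h$. By~\eqref{eq_split}, we obtain a special configuration of size~$m$. Since $v(h)\ge1$, it still satisfies $\mu_k\le1$ and $\mu_k<\mu_{k-2}$. This contradicts Proposition~\ref{prop_special}.
\end{proof}

\section{Proofs of Theorems~\ref{th_R} and~\ref{th_Lambda}}\label{s_final}

Let $n\ge k+2$, and let $R$ be $R_k$ or~$\Lambda_k$. This is a finitely generated $\Q$-algebra over which $\F$ is algebraic. Its integral closure in a finite extension of its field of fractions is a normal Noetherian domain, hence an intersection of discrete valuation rings. So an element $x\in\F$ is integral over~$R$ provided that $v(x)\le1$ for all real valuations of~$\F$ with $v\le1$ on~$R$.

Take $N$ and $c$ from Proposition~\ref{prop_main}. We may assume that $N\ge2k$. Put
$$
e=4kc+2,\qquad n_0(k)=(e+1)N,
$$
and let $n\ge n_0(k)$. Let $v$ be a real valuation of~$\F$ with $v\le1$ on~$R_k$. For the configuration $(s_{ij})$ on~$I$ we have $\mu_k\le1$ and $v(W)=\lambda_1\cdots\lambda_n\ne0$. Put $\theta=\lambda_N^{-1}$. Multiplying all $s_{ij}$ by an element of value~$\theta$ and applying \eqref{eq_base} and Proposition~\ref{prop_main}, we get
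$$
1\le\lambda_2\theta\le\mu_{k_0}\theta^{k_0}\le\theta^{kc}.
$$
Hence $\theta\ge1$, and both $\lambda_2$ and $\mu_{k_0}$ are at most~$\theta^{kc}$. For even~$k$, the value~$\kappa$ of Lemma~\ref{lem_colours} is thus at most~$\theta^{2kc}$.

Suppose that $k$ is odd, or that $v\le1$ on~$\Lambda_k$. Then $\lambda_1\le\theta^e$. Indeed, for odd~$k$ we have $\lambda_1=\mu_{k_0}$, and for even~$k$ this follows from Lemma~\ref{lem_colours}(ii), because $\lambda_{2k}\ge\theta^{-1}$. Since $\lambda_j\le\theta^{-1}$ for $j\ge N$,
$$
\max\bigl(v(W),v(Ws_{ij})\bigr)\le\theta^{eN-(n-N+1)}\le1.
$$
This proves Theorem~\ref{th_Lambda}, and also Theorem~\ref{th_R} for odd~$k$.

Suppose that $k$ and $n$ are even. By Lemma~\ref{lem_colours}(i),
$$
v(W)=(\lambda_1\lambda_n)(\lambda_2\cdots\lambda_{N-1})(\lambda_N\cdots\lambda_{n-1})\le\theta^{eN-(n-N)}\le1.
$$
So $V$ is integral over~$R_k$. If $k$ is even and $n$ is odd, it is not integral by Proposition~\ref{prop_negative}(i). Theorem~\ref{th_R} is proved.

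\end{document}
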